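\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\dist}{\mathrm{dist}}

\title{How Much Must a Repair Change?\\ The Sharp Permutation Stability Rate of $\BS(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two permutations that satisfy $\tau\alpha=\alpha^n\tau$ at most points are close to two that satisfy it everywhere. This is the stability of the Baumslag--Solitar group $\BS(1,n)$, proved by Becker, Lubotzky and Thom. Their proof passes to a limit and does not say how close.

We determine the stability rate in the sense of Becker and Mosheiff. This is the fraction of entries that a repair must change, in the worst case, when the equation fails at a fraction at most $\delta$ of the points.

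For $|n|\ge2$ and $0<\delta\le1$, the rate is $\Theta\big(1/(1+\log_{|n|}(1/\delta))\big)$, with constants independent of $n$. The repair adds no points, and the lower bound holds even if any number may be added. So checking the equation at random points detects distance $\epsilon$ after $|n|^{\Theta(1/\epsilon)}$ samples. The upper bound cuts the set into irregular pieces and reassembles each piece, by itself, into copies of one finite solution.
\end{abstract}

\section{Introduction}\label{sec:intro}

An equation between permutations can be checked at a point with a few queries. It is \emph{stable} if permutations that pass this check at most points can be turned into a solution by changing few entries \cite{GR,AP}. The \emph{stability rate} is the worst-case fraction of entries to be changed, as a function of the fraction $\delta$ of failures. Becker and Mosheiff \cite{BM} introduced it and proved that it is at most a power of $\delta$ for the equations that define an abelian group.

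The equation $\tau\alpha=\alpha^n\tau$ defines the group $\BS(1,n)$. For $n=1$ it says that $\alpha$ and $\tau$ commute. For $|n|\ge2$ the group has exponential growth, and a typical solution is $\alpha x=x+1$, $\tau x=nx$ on $\Z/m$, with $m$ coprime to $n$. Becker, Lubotzky and Thom \cite{BLT} proved that the equation is stable, by a criterion on invariant random subgroups that gives no rate.

We ask how much a repair must change. The answer is a fraction of order
\[
\frac1{1+\log_{|n|}(1/\delta)},
\]
uniformly in $|n|\ge2$ and $0<\delta\le1$ (Theorem~\ref{thm:rate}). To our knowledge, no rate for these groups has been published before.

The main part is the upper bound (Theorem~\ref{thm:repair}). Each application of $\tau$ stretches distances along $\alpha$ by $|n|$. So the equation controls the permutations for only about $H\approx\log_{|n|}(1/\delta)$ steps of $\tau$. At this scale the set can be cut into pieces at cost $O(1/H)$, but the pieces have irregular shapes, and a piece need not resemble any other. We show that each piece repeats itself along $\alpha$, and that $H$ of its repetitions can be staggered and joined into a region of constant height. Such a region is easy to repair. This also gives an elementary proof of stability.

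For the lower bound, we attach one extra bit to the solution on $\Z/m$ (Theorem~\ref{thm:lower}). For fixed $n$, this gives pairs on $N$ points with a bounded number of failures, in which every repair changes $\Omega(N/\log N)$ entries.

\subsection{Related work}

\paragraph{Stability and rates.} Glebsky and Rivera \cite{GR} proved that finite groups are stable, and Arzhantseva and P\u aunescu \cite{AP} that finitely generated abelian groups are. The closest earlier works are \cite{BLT}, whose theorem on $\BS(1,n)$ we make quantitative, and \cite{BM}, whose definition we use. Bradford \cite{Bra} constructs stable groups with arbitrarily poor quantitative stability, from generalized B.~H.~Neumann groups. For unitary matrices in the Hilbert--Schmidt norm, Dogon and Vidick \cite{DV} prove polynomial bounds for the lamplighter group. Becker, Lubotzky and Mosheiff \cite{BLM} treat stability as a question in property testing.

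\paragraph{Tilings and markers.} Approximate actions of amenable groups are usually compared through the quasi-tilings of Ornstein and Weiss \cite{OW}, which use tiles at many scales. This is the method of Elek and Szab\'o \cite{ES} and, for $\BS(1,n)$, of Helfgott and Juschenko \cite{HJ}. The idea of closing each tile into a finite solution is used in \cite{BM}. We use one tile, and we create its copies by regluing. Our pieces are unions of columns of a Kakutani tower \cite{Kak}. We choose the base of the tower by taking minima in sliding windows, the winnowing rule of Schleimer, Wilkerson and Aiken \cite{SWA}.

\paragraph{Short consequences of the equation.} The commutator of $\alpha$ with $\tau^L\alpha\tau^{-L}$ is the standard witness to the exponential Dehn function of $\BS(1,n)$ \cite{Ger}. Our lower bound uses the same word. The proofs below need no result from any of these papers.

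\section{Pairs, failures, distances and tiles}\label{sec:model}

\paragraph{Pairs and failures.} Fix an integer $n$ with $q=|n|\ge2$. A \emph{pair} $(\alpha,\tau)$ consists of two permutations of a finite nonempty set $X$. Maps are composed from right to left. A \emph{failure} is a point $x$ with $\tau\alpha x\ne\alpha^n\tau x$. The \emph{defect} is the number of failures divided by $|X|$, and a \emph{solution} is a pair without failures. An \emph{interval} is a list $x,\alpha x,\dots,\alpha^{k-1}x$ of distinct points.

\paragraph{Distances and rates.} A pair has $2|X|$ \emph{entries}, the values $\alpha x$ and $\tau x$. Its \emph{distance} $\dist(\alpha,\tau)$ is the least number of entries in which it differs from a solution on $X$, divided by $|X|$. For $\dist^\infty(\alpha,\tau)$ we allow solutions on any finite set containing $X$, and count only the entries at points of $X$. So $\dist^\infty\le\dist\le2$. The rates $\SR_n(\delta)$ and $\SR^\infty_n(\delta)$ are the suprema of these distances over all pairs of defect at most $\delta$.

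\paragraph{The tile.} Throughout, $H\ge4$ is an integer and
\begin{equation}\label{eq:param}
Q=q^H,\qquad w=Q^4,\qquad \ell=Q^9,\qquad M=Q^{13}.
\end{equation}
We often use $Q\ge H^2\ge16$ and $\sum_{j<H}q^j\le Q-1$. Put $m_H=|n^H-1|$, which is $Q-1$ or $Q+1$. The \emph{tile} is the pair on $\Z/m_H\times\Z/H$ given by
\begin{equation}\label{eq:tile}
\alpha(i,j)=(i+n^j,j),\qquad \tau(i,j)=(i,j-1).
\end{equation}
It is well defined because $n^H\equiv1\pmod{m_H}$. It is a solution, as $\tau\alpha$ and $\alpha^n\tau$ both send $(i,j)$ to $(i+n^j,j-1)$. A \emph{tiled solution} is a disjoint union of copies of the tile and of points fixed by both permutations.

\begin{defn}[Combs]\label{def:comb}
A \emph{profile} is a function $h\colon\Z\to\{1,\dots,H\}$ such that $h(i')=h(i)$ whenever $i'\equiv i\pmod{q^{h(i)}}$. Its \emph{comb} is
\[
R_h=\{(i,j):0\le i<Hw,\ 0\le j<h(i)\}.
\]
The points with first coordinate $i$ form a \emph{column}, with \emph{top} $(i,0)$ and \emph{bottom} $(i,h(i)-1)$. The \emph{prescribed entries} of the comb are $\tau(i,j)=(i,j-1)$ for $j\ge1$, and $\alpha(i,j)=(i+n^j,j)$ for $0\le i+n^j<Hw$.
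\end{defn}

\noindent A profile has period $Q$. The set $\{i:h(i)\le j\}$ is a union of residue classes modulo $q^j$, and hence so is its complement. So the prescribed entries lie in $R_h$.

\section{Repairing a pair}\label{sec:repair}

\begin{theorem}[Repair]\label{thm:repair}
Let $H\ge4$, and let a pair on $N$ points have $e$ failures.
\begin{enumerate}[label=(\alph*),nosep]
\item If every cycle of $\alpha$ is longer than $M$, the pair differs from a tiled solution on the same set in at most $21N/H+9Q^{15}e$ entries.
\item In general, it differs from a solution on the same set in at most $21N/H+Q^{43}e$ entries.
\end{enumerate}
\end{theorem}

\paragraph{Why part (a) holds.} The proof has five steps (Appendices~\ref{app:comb} and~\ref{app:repair}).
\begin{itemize}[leftmargin=1.5em,itemsep=2pt]
\item \emph{Mark a sparse set that is almost invariant under $\alpha$.} We mark about $N/H$ points, so that any $H$ consecutive iterates of $\tau$ include a marked point. The rule looks only forward along $\tau$. The forward iterates of $x$ and $\alpha x$ usually stay in a common long interval, so these two points usually get the same decision.
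\item \emph{The points behind a marked interval form a comb.} Follow $\tau^{-1}$ from each marked point until just before the next one. The points $j$ steps behind an interval fall into $q^j$ shorter intervals, one for each residue modulo $q^j$. Usually each of these is wholly marked or wholly unmarked, so the lengths of the columns form a profile.
\item \emph{A comb can be glued to itself.} The equation asks $\tau$ to send an orbit of $\alpha$ onto an orbit of $\alpha^n$. The bottoms of the columns form a few long runs under $\alpha^n$. We send the tops onto these runs, one after another, and the equation fails only where a run ends.
\item \emph{Staggered copies have constant height.} A comb consists of $H$ identical strips of width $w$. Give the point at depth $j$ of strip $s$ the level $s+j$ modulo $H$. Then every level contains each position of a strip exactly once. So the gluing can always choose the strip in which $\tau$ lowers the level by one.
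\item \emph{Constant height gives tiles.} Behind an interval of $m_H$ points at level $0$ there now usually lies a full rectangle. Closing it into the tile~\eqref{eq:tile} changes at most $2m_H$ entries.
\end{itemize}
The last three steps change at most four entries for each column of the comb (Lemma~\ref{lem:comb}). There is one column for each marked point, which gives the order $N/H$.

For an example of the gluing, take $n=2$ and a strip of width $8$, read cyclically, with $h=1$ on the even columns and $h=2$ on the odd ones. Under $\alpha^2$, the bottoms form the cycles $(0,2,4,6)$, $(1,5)$ and $(3,7)$. Send the tops of the columns $0,1,\dots,7$ to the bottoms of the columns $0,2,4,6,1,5,3,7$. The equation fails only at the tops $3$, $5$ and $7$. Any larger width divisible by $4$ also gives only three failures.

\paragraph{Why part (b) holds.} Where the equation holds, $\tau$ cannot shorten the cycle of $\alpha$ through a point. As $\tau$ is a bijection, it can rarely lengthen a short cycle either. So $\tau$ permutes almost all short cycles as whole sets, and the few loose ends can be matched by length. Part~(a) handles the long cycles.

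\section{Pairs that resist repair}\label{sec:lower}

\begin{theorem}[One extra bit]\label{thm:lower}
For every even $L\ge4$, there is a pair on $2(q^L-1)$ points with at most $2q$ failures and with $\dist^\infty\ge1/(20L)$.
\end{theorem}

\paragraph{Why Theorem~\ref{thm:lower} holds.} Take $n=2$. On $\Z/(2^L-1)$, doubling rotates the $L$ binary digits. Let $\tau$ double and also add the leading digit to an extra bit, and let $\alpha$ add one. Adding one almost never changes the leading digit, so there are few failures. But $\tau^L$ adds the parity of all the digits to the extra bit, and this parity often changes when we add two. So $\alpha$ and $\tau^L\alpha\tau^{-L}$ fail to commute at a constant fraction of the points. They commute in every solution, and one changed entry affects this comparison at only $O(L)$ points (Appendix~\ref{app:lower}).

\section{The rate and the number of samples}\label{sec:rate}

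\begin{theorem}[Sharp rate]\label{thm:rate}
Let $q=|n|\ge2$.
\begin{enumerate}[label=(\alph*),nosep]
\item \emph{Rate.} For $0<\delta\le1$,
\[
\frac1{80\,(1+\log_q(1/\delta))}\ \le\ \SR^\infty_n(\delta)\ \le\ \SR_n(\delta)\ \le\ \frac{1300}{1+\log_q(1/\delta)}.
\]
\item \emph{Samples.} Let $0<\epsilon\le1/80$. Consider the test that checks the equation at $k$ independent uniform points. The least $k$ for which it rejects every pair of distance at least $\epsilon$ with probability at least $2/3$ satisfies
\[
\tfrac23\,q^{1/(20\epsilon)-4}\le k\le\lceil q^{1300/\epsilon}\rceil,
\]
for either distance.
\end{enumerate}
\end{theorem}

\paragraph{Why Theorem~\ref{thm:rate} holds.} In Theorem~\ref{thm:repair}(b), take $H$ to be a small multiple of $\log_q(1/\delta)$, so that the first term dominates. In Theorem~\ref{thm:lower}, take $L$ slightly above $\log_q(1/\delta)$. The test of part~(b) is the Sample and Substitute algorithm of \cite{BLM}. Each of its samples rejects with probability equal to the defect, so its bounds follow by inverting the rate (Appendix~\ref{app:rate}).

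\section{Discussion}\label{sec:disc}

\paragraph{Adding points does not help.} The upper bound stays on the given set, and the lower bound allows any enlargement. So the flexible notions of stability that lie between these two have the same rate, up to an absolute factor.

\paragraph{Tightness in the number of points.} Fix $n$. By Theorem~\ref{thm:rate}(a), a pair on $N$ points with at most $\sqrt N$ failures can be repaired by changing $O(N/\log N)$ entries. By Theorem~\ref{thm:lower}, for infinitely many $N$, just $2q$ failures can force this order.

\paragraph{Scope.} We have not optimized the constants. The lower bound of Theorem~\ref{thm:rate}(b) concerns only the test that checks the defining equation. A test that evaluates longer words rejects the pairs of Theorem~\ref{thm:lower} with $O(L)$ queries.

\paragraph{Open problems.} One is whether some test for this equation needs only polynomially many queries in $1/\epsilon$. Another is whether $\SR_n(\delta)\log_q(1/\delta)$ converges as $\delta\to0$.

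\appendix

\section{Preliminaries}\label{app:prelim}

Let $d(\sigma,\sigma')$ be the number of points at which two permutations differ. This metric is invariant under left and right multiplication and under inversion.

\begin{lemma}[Propagation]\label{lem:prop}
Let a pair have $e$ failures, and let $k\in\Z$ and $j\ge0$. Then
\[
d(\tau^j\alpha^k,\alpha^{kn^j}\tau^j)=d(\alpha^k\tau^{-j},\tau^{-j}\alpha^{kn^j})\le|k|\,e\sum\nolimits_{s<j}q^s\le|k|q^je .
\]
\end{lemma}

\begin{proof}
Both distances equal $d(\tau^j\alpha^k\tau^{-j},\alpha^{kn^j})$. We have $d(\tau\alpha\tau^{-1},\alpha^n)=e$, and replacing one factor at a time gives $d(\tau\alpha^k\tau^{-1},\alpha^{kn})\le|k|e$ for every $k$. Apply this with $k,kn,\dots,kn^{j-1}$ and use the triangle inequality.
\end{proof}

\section{From combs to tiles}\label{app:comb}

The \emph{levelled pair} of a pair $(\alpha,\tau)$ on $Y$ is the pair on $Y\times\Z/H$ given by $\tilde\alpha(y,j)=(\alpha y,j)$ and $\tilde\tau(y,j)=(\tau y,j-1)$.

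\begin{lemma}[Constant height]\label{lem:level}
Let a pair on $Y$ have at most $Q$ failures, and let $\alpha$ have at most $Q$ cycles. Its levelled pair differs from a tiled solution in at most $2|Y|+4HQ^3$ entries.
\end{lemma}

\begin{proof}
Write $m=m_H$. Cut each cycle of $\alpha$ into intervals of $m$ points and a remainder of at most $m-1\le Q$ points. Call an interval \emph{good} if all its points $z$ satisfy $\alpha\tau^{-j}z=\tau^{-j}\alpha^{n^j}z$ for $0\le j<H$. By Lemma~\ref{lem:prop}, at most $Q\sum_{j<H}q^j\le Q^2$ points violate one of these equalities. So at most $Q^2+(Q+1)Q^2\le2Q^3$ points of $Y$ lie outside the good intervals.

For a good interval with first point $y$, put
\[
\varphi(i,j)=(\tau^{-j}\alpha^iy,\ j),\qquad 0\le i<m,\quad 0\le j<H.
\]
The map $(z,j)\mapsto(\tau^{-j}z,j)$ is a bijection of $Y\times\{0,\dots,H-1\}$. So the maps $\varphi$ are injective, their images are disjoint, and together they miss at most $2HQ^3$ points. We have $\tilde\tau\varphi(i,j)=\varphi(i,j-1)$ for $j\ge1$, and $\tilde\alpha\varphi(i,j)=\varphi(i+n^j,j)$ for $0\le i+n^j<m$. Place the tile on each image by means of $\varphi$. This changes at most $m$ entries of $\tilde\tau$ and at most $\sum_{j<H}q^j\le m$ entries of $\tilde\alpha$ there, hence at most $2|Y|$ entries in all. Let both permutations fix the missed points, which changes at most $4HQ^3$ more.
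\end{proof}

\begin{lemma}[Reassembling a comb]\label{lem:comb}
For every profile $h$, there is a tiled solution on $R_h$ such that all but at most $4Hw$ of its $2|R_h|$ entries are prescribed entries of the comb.
\end{lemma}

\begin{proof}
\emph{One strip.} As $Q$ divides $w$, the profile is a function on $\Z/w$. Put
\[
Y=\{(i,j):i\in\Z/w,\ 0\le j<h(i)\},\qquad \alpha_Y(i,j)=(i+n^j,j).
\]
Then $|Y|\le Hw$. The cycles of $\alpha_Y$ at depth $j$ are residue classes modulo $q^j$, so $\alpha_Y$ is a permutation with at most $\sum_{j<H}q^j\le Q$ cycles.

\emph{Gluing the tops to the bottoms.} Let $\theta(i)=i+n^{h(i)}$ on $\Z/w$. The profile is constant on the class of $i$ modulo $q^{h(i)}$, so $\theta$ permutes this class in one cycle. Each such class contains a class modulo $Q$. So $\theta$ is a permutation with at most $Q$ cycles, and $h\circ\theta=h$. List its cycles one after another, each in its cyclic order, as $\psi(0),\dots,\psi(w-1)$. Then $\psi$ is a bijection of $\Z/w$, and
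\begin{equation}\label{eq:psi}
\psi(i+1)=\theta(\psi(i))
\end{equation}
for all but at most $Q$ values of $i$. Define a permutation of $Y$ by
\[
\tau_Y(i,j)=(i,j-1)\quad(j\ge1),\qquad \tau_Y(i,0)=\big(\psi(i),\,h(\psi(i))-1\big).
\]
For $j\ge1$, both $\tau_Y\alpha_Y$ and $\alpha_Y^n\tau_Y$ send $(i,j)$ to $(i+n^j,j-1)$. At a top, with $u=\psi(i)$,
\[
\alpha_Y^n\tau_Y(i,0)=\big(u+n^{h(u)},\,h(u)-1\big)=\big(\theta(u),\,h(\theta(u))-1\big).
\]
This equals $\tau_Y\alpha_Y(i,0)$ when~\eqref{eq:psi} holds. So $(\alpha_Y,\tau_Y)$ has at most $Q$ failures.

\emph{Staggering the strips.} Identify $R_h$ with $Y\times\Z/H$ by the bijection
\[
(i+sw,\ j)\longmapsto\big((i,j),\ s+j\big),\qquad 0\le i<w,\quad 0\le s<H.
\]
This carries the levelled pair of $(\alpha_Y,\tau_Y)$ to $R_h$. Its entry $\tilde\tau$ at $(i+sw,j)$ is the prescribed one whenever $j\ge1$, which leaves $Hw$ exceptions. Its entry $\tilde\alpha$ is the prescribed one whenever $0\le i+n^j<w$, which leaves at most $H\sum_{j<H}q^j\le HQ$ exceptions. Now apply Lemma~\ref{lem:level}. The total number of exceptions is at most
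\[
Hw+HQ+2Hw+4HQ^3\le4Hw.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:repair}}\label{app:repair}

In Appendices~\ref{app:mark} and~\ref{app:long}, the pair acts on a set $X$ of $N$ points, it has $e$ failures, and every cycle of $\alpha$ is longer than $M$.

\subsection{Markers}\label{app:mark}

Cut the cycles of $\alpha$ into intervals with at least $\ell$ and fewer than $2\ell$ points, called \emph{segments}. There are at most $N/\ell$ of them.

\begin{lemma}[Few returns]\label{lem:return}
For $1\le j\le H$, the set $B_j$ of points $x$ that lie in the same segment as $\tau^jx$ has at most $N/Q^2+2Q^{14}e$ elements.
\end{lemma}

\begin{proof}
Put $K=Q^2$, and let $u=4\ell s$ with $1\le s<K$. Suppose that $x$ and $\alpha^ux$ lie in $B_j$ and that $\tau^j\alpha^ux=\alpha^{un^j}\tau^jx$. Write $\tau^jx=\alpha^kx$ and $\tau^j\alpha^ux=\alpha^{k'+u}x$ with $|k|,|k'|<2\ell$. Then the length of the cycle through $x$ divides
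\[
u(n^j-1)+k-k'.
\]
This integer is nonzero, since $|k-k'|<4\ell\le|u(n^j-1)|$. Its absolute value is at most $4\ell K(Q+1)\le M$, a contradiction. So Lemma~\ref{lem:prop} gives $|B_j\cap\alpha^{-u}B_j|\le uq^je\le4\ell KQe$. Inclusion and exclusion for the $K$ sets $\alpha^{-4\ell s}B_j$, $0\le s<K$, gives
\[
N\ge K|B_j|-\binom K2\,4\ell KQe .
\]
Hence $|B_j|\le N/K+2\ell K^2Qe$, which is the claim.
\end{proof}

\begin{lemma}[Markers]\label{lem:mark}
There is a set of \emph{marked} points with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $x$, one of $x,\tau x,\dots,\tau^{H-1}x$ is marked.
\item The set $\partial$ of points $x$ such that exactly one of $x$ and $\alpha x$ is marked has $|\partial|\le Q^2(e+N/\ell)$.
\item At most $5N/H+2Q^{15}e$ points are marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the segments uniformly at random, and let $\rho(y)$ be the rank of the segment of $y$. Call $y$ \emph{low} if there is a set $J$ of $H$ consecutive integers with $0\in J$ and $\rho(y)\le\rho(\tau^sy)$ for all $s\in J$. Mark $x$ if $\tau^Hx$ is low.

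(i) Among $\tau^Hx,\dots,\tau^{2H-1}x$, a point of least rank is low.

(ii) Whether $x$ is marked depends only on the segments of $\tau^sx$ for $1\le s<2H$. So if $x\in\partial$, then for some such $s$, either $\tau^s\alpha x\ne\alpha^{n^s}\tau^sx$, or $\tau^sx$ and $\alpha^{n^s}\tau^sx$ lie in different segments. The first case holds for at most $q^se$ points, by Lemma~\ref{lem:prop}. The second holds for at most $q^sN/\ell$ points, as a walk of $q^s$ steps along $\alpha^{\pm1}$ must cross the end of a segment. Sum over $s$.

(iii) Let $r=\lfloor H/2\rfloor$. Each set $J$ above contains $\{0,\dots,r\}$ or $\{-r,\dots,0\}$. Call $y$ \emph{plain} if $y,\tau y,\dots,\tau^ry$ lie in distinct segments, and so do $y,\tau^{-1}y,\dots,\tau^{-r}y$. A plain point is low with probability at most $2/(r+1)\le4/H$. Being plain is a condition on $r(r+1)\le H^2\le Q$ pairs of iterates. So by Lemma~\ref{lem:return}, at most $N/Q+2Q^{15}e$ points are not plain. The expected number of marked points is therefore at most $4N/H+N/Q+2Q^{15}e$. Some order achieves this bound, and (i) and (ii) hold for every order.
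\end{proof}

\subsection{Long cycles}\label{app:long}

\begin{proof}[Proof of Theorem~\ref{thm:repair}(a)]
\emph{Columns.} Fix markers as in Lemma~\ref{lem:mark}. For a marked point $z$, let $\eta(z)$ be the least $j\ge1$ such that $\tau^{-j}z$ is marked. By (i), $\eta(z)\le H$, and the columns $\{\tau^{-j}z:0\le j<\eta(z)\}$ of the marked points $z$ partition $X$.

\emph{Regular blocks.} Cut each cycle of $\alpha$ again, now into intervals of $Hw$ points, called \emph{blocks}, and a shorter remainder. Call a point $z$ \emph{spoiled} if, for some $0\le j\le H$,
\[
\alpha\tau^{-j}z\ne\tau^{-j}\alpha^{n^j}z\qquad\text{or}\qquad\tau^{-j}z\in\partial .
\]
By Lemmas~\ref{lem:prop} and~\ref{lem:mark}(ii), the number of spoiled points is at most $2Qe+(H+1)|\partial|\le2Q^3e+Q^3N/\ell$. A block is \emph{regular} if it has no spoiled point. There are at most $N/M$ remainders. Call a point \emph{lost} if it lies in the column of a marked point outside the regular blocks. As $H^2w\le Q^5$, the number of lost points is at most
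\begin{equation}\label{eq:lost}
H\cdot Hw\Big(\frac NM+2Q^3e+\frac{Q^3N}\ell\Big)\le\frac{2N}Q+2Q^8e\le\frac N{2H}+2Q^8e .
\end{equation}

\emph{Combs.} Take a regular block with first point $z_0$, and put $p(i,j)=\tau^{-j}\alpha^iz_0$ for $0\le i<Hw$ and $0\le j\le H$. Then
\begin{equation}\label{eq:p}
\tau p(i,j)=p(i,j-1)\quad(j\ge1),\qquad \alpha p(i,j)=p(i+n^j,j)\quad(0\le i+n^j<Hw),
\end{equation}
and $p(i,j)\notin\partial$. So, for fixed $j$, whether $p(i,j)$ is marked depends only on $i$ modulo $q^j$. The case $j=0$ shows that the block is wholly marked or wholly unmarked.

Suppose that it is marked, and put $h(i)=\eta(\alpha^iz_0)$. Whether $h(i)=k$ is decided by the marks of $p(i,1),\dots,p(i,k)$, hence by $i$ modulo $q^k$. So $h$ extends, with period $Q$, to a profile. The map $p$ is a bijection from $R_h$ onto the union of the columns of this block. By~\eqref{eq:p}, it carries each prescribed entry of the comb to an entry of $(\alpha,\tau)$.

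\emph{The solution.} On the columns of each marked regular block, place the tiled solution of Lemma~\ref{lem:comb}. This changes at most four entries for each marked point of the block. All other points are lost, and we let both permutations fix them. By Lemma~\ref{lem:mark}(iii) and~\eqref{eq:lost}, the number of changed entries is at most
\[
4\Big(\frac{5N}H+2Q^{15}e\Big)+2\Big(\frac N{2H}+2Q^8e\Big)\le\frac{21N}H+9Q^{15}e.\qedhere
\]
\end{proof}

\subsection{Short cycles}\label{app:short}

\begin{proof}[Proof of Theorem~\ref{thm:repair}(b)]
Let $c(x)$ be the length of the cycle of $\alpha$ through $x$. Call a cycle \emph{short} if its length is at most $M$, and \emph{long} otherwise.

\emph{Lengths are almost preserved.} Let $F_k$ be the set of fixed points of $\alpha^k$, for $k\ge1$. If $\tau x\in F_k$ and $\tau\alpha^kx=\alpha^{kn}\tau x$, then $\tau\alpha^kx=\tau x$, so $x\in F_k$. By Lemma~\ref{lem:prop} with $j=1$, $|\tau^{-1}F_k\setminus F_k|\le ke$. The sets $\tau^{-1}F_k$ and $F_k$ have equal size, so their symmetric difference has at most $2ke$ points. Put
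\[
E=\{x:\ c(x)\ne c(\tau x)\ \text{and}\ \min\{c(x),c(\tau x)\}\le M\}.
\]
A point of $E$ lies in this symmetric difference for $k=\min\{c(x),c(\tau x)\}$. Summing over $k\le M$ gives $|E|\le2M^2e$.

\emph{The long cycles.} Let $X'$ be their union. Then $\tau$ maps $X'\setminus E$ into $X'$. Extend this injection to a permutation $\tau'$ of $X'$, which changes at most $|E|$ entries. If $x$ is a failure of $(\alpha,\tau')$ on $X'$, then $x$ is a failure of $(\alpha,\tau)$, or $x\in E$, or $\alpha x\in E$. So there are at most $5M^2e$ such failures. By part~(a), $X'$ carries a solution that differs from $(\alpha,\tau)$ in at most $2M^2e+21N/H+45Q^{15}M^2e$ entries.

\emph{The short cycles.} If a short cycle $C$ contains no failure, then $\tau\alpha^ix=\alpha^{ni}\tau x$ for all $x\in C$ and $i\ge0$. So $\tau C$ lies in one cycle, and $C$ is contained in $E$ or disjoint from it. Call $C$ \emph{sound} if it is short, contains no failure and is disjoint from $E$. The union $U$ of the other short cycles has $|U|\le Me+|E|\le3M^2e$.

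If $C$ is sound, then $\tau C$ is a whole cycle of the same length. As $\alpha^n$ is transitive on $\tau C$, this length is coprime to $n$. Keep $\alpha$ on all sound cycles, and keep $\tau$ on those whose image is sound. The map $C\mapsto\tau C$ is injective. So, for each length, the sound cycles whose image is not sound can be matched with the sound cycles that are not the image of a sound cycle. If $C$ is matched with $C'$, choose $x\in C$ and $x'\in C'$, and redefine $\tau$ on $C$ by $\alpha^ix\mapsto\alpha^{ni}x'$. By coprimality this is a bijection onto $C'$, and it satisfies the equation. We obtain a solution on the union of the sound cycles. It changes $\tau$ only at points that $\tau$ sent into $U$.

Finally, let both permutations fix $U$. The changes on the short cycles total at most $3|U|\le9M^2e$. The three solutions together form a solution on $X$, and the number of changed entries is at most
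\[
\frac{21N}H+(45Q^{15}+11)M^2e\le\frac{21N}H+46Q^{41}e\le\frac{21N}H+Q^{43}e.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
\emph{The pair.} Let $m=q^L-1$. As $L$ is even, $n^L\equiv1\pmod m$. Represent $i\in\Z/m$ by an integer in $[0,m)$, with digits $b_0(i),\dots,b_{L-1}(i)$ in base $q$, the least significant first. Define $g\colon\{0,\dots,q-1\}\to\Z/2$ by $g(b)=b$ if $q=2$, and by $g(b)=\lfloor b/2\rfloor\bmod2$ if $q\ge3$. Put $\gamma(i)=g(b_{L-1}(i))$. On $X=\Z/m\times\Z/2$, let
\[
\alpha(i,z)=(i+1,z),\qquad \tau(i,z)=(ni,\ z+\gamma(i)).
\]
The point $(i,z)$ is a failure exactly when $\gamma(i+1)\ne\gamma(i)$. The leading digit changes at $q$ places around $\Z/m$, so there are at most $2q$ failures.

\emph{A commutator.} Put $S(i)=\sum_{k<L}\gamma(n^ki)$, so that $\tau^L(i,z)=(i,z+S(i))$. Then $\beta=\tau^L\alpha\tau^{-L}$ satisfies $\beta(i,z)=(i+1,\,z+S(i)+S(i+1))$. So $\alpha\beta$ and $\beta\alpha$ differ at $(i,z)$ exactly when $S(i)\ne S(i+2)$.

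On nonzero residues, multiplication by $q$ rotates the digits, and negation replaces each digit $b$ by $q-1-b$. Hence
\[
S(i)=\sum\nolimits_{s<L}g_s(b_s(i))\qquad(i\ne0),
\]
where each $g_s$ is $g$ or $b\mapsto g(q-1-b)$, independently of $i$. Consider the integers $0\le i<q^L$ whose digit $b_0$ is at most $q-3$ if $q\ge3$, or whose digit $b_1$ is $0$ if $q=2$. There are at least $q^L/3$ of them. For each, adding two changes only that digit, and it changes the corresponding value of $g_s$. Discard $i=0$ and $i=m-2$, so that $i$ and $i+2$ both lie in $[1,m-1]$. At least $q^L/3-2\ge m/5$ values remain, as $q^L\ge16$. So $\alpha\beta$ and $\beta\alpha$ differ at $|X|/5$ points or more.

\emph{The distance.} Let $(\alpha',\tau')$ be a solution on a set containing $X$, and suppose that it changes $e_\alpha$ entries of $\alpha$ and $e_\tau$ entries of $\tau$ on $X$. If $\tau'x=\tau x$, then $\tau'^{-1}$ and $\tau^{-1}$ agree at $\tau x$. So the inverses differ at no more than $e_\tau$ points of $X$. Evaluate a word in both pairs from a point of $X$. If the results differ, the path under $(\alpha,\tau)$ has met a changed entry, and each step of this path is a bijection of $X$. Each of the words $\alpha\beta$ and $\beta\alpha$ has two letters $\alpha$ and $2L$ letters $\tau^{\pm1}$. So each changes its value at no more than $2e_\alpha+2Le_\tau$ points of $X$. In the solution the two words are equal, because $\tau'^L\alpha'\tau'^{-L}$ is a power of $\alpha'$. Therefore $|X|/5\le4e_\alpha+4Le_\tau\le4L(e_\alpha+e_\tau)$.
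\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\begin{proof}
Put $\Lambda=\log_q(1/\delta)$. The pair of Theorem~\ref{thm:lower} has defect at most $q/(q^L-1)\le q^{2-L}$.

\emph{Upper bound in (a).} If $\Lambda<176$, then $\dist\le2\le1300/(1+\Lambda)$. Otherwise let $H=\lfloor\Lambda/44\rfloor\ge4$. Then $Q^{43}\delta\le1/Q\le1/H$, so Theorem~\ref{thm:repair}(b) gives $\dist\le22/H$ for every pair of defect at most $\delta$. Since $1+\Lambda<44H+45\le56H$, this is at most $1232/(1+\Lambda)$.

\emph{Lower bound in (a).} Let $L$ be the least even integer with $L\ge\max\{4,\Lambda+2\}$. Then $L\le\Lambda+4$ and $q^{2-L}\le\delta$. So $\SR^\infty_n(\delta)\ge1/(20L)\ge1/(80(1+\Lambda))$.

\emph{Part (b).} By (a), a pair with $\dist\ge\epsilon$ has defect at least $q^{1-1300/\epsilon}$. So $\lceil q^{1300/\epsilon}\rceil$ samples miss all its failures with probability at most $\exp(-q)<1/3$. For the lower bound, let $L$ be the largest even integer with $L\le1/(20\epsilon)$. Then $L\ge4$ and $L>1/(20\epsilon)-2$. The pair of Theorem~\ref{thm:lower} has $\dist\ge\dist^\infty\ge\epsilon$, and $k$ samples reject it with probability at most $kq^{2-L}$. So $k\ge\frac23q^{L-2}\ge\frac23q^{1/(20\epsilon)-4}$.
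\end{proof}

\end{document}
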